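\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=\upshape(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Db}{\mathcal{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
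\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\cone}{\mathsf{cone}}

\title{Pairwise Compatibility via Hereditary Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanson and Igusa proved that, for a $\tau$-tilting finite gentle algebra without loops or 2-cycles, containment in a 2-simple minded collection can be tested on pairs of bricks exactly when no vertex of the quiver has degree greater than 2. We give a short proof of this theorem. One tilt of a $t$-structure shows that a semibrick pair is completable whenever its bricks are modules over a common hereditary quotient algebra. When all degrees are at most 2, the arrows which act on a pairwise completable semibrick pair support no relation, and so they provide such a quotient. The argument covers all Nakayama-like algebras, and it uses no mutation, no arc model, and no classification of bricks. As an application, we show that the pairwise test fails for every cycle bound by a commutativity relation.
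\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the problem of extending a set of bricks to a \emph{2-simple minded collection}. These collections, studied in \cite{KY,BY,Asa20}, are the sets of simple objects in certain tilts of a module category. A subset of such a collection satisfies some Hom and Ext vanishing conditions, which make it a \emph{semibrick pair}. One asks whether a semibrick pair extends to a 2-simple minded collection as soon as each of its two-element subsets does. The question comes from the study of picture groups, where a positive answer is a step toward constructing an Eilenberg--MacLane space \cite{IT,HI21b}.

The answer is positive for representation finite hereditary algebras \cite{IT} and for Nakayama algebras \cite{HI21b}. The central theorem of Hanson and Igusa in \cite{HI21a} settles the question for $\tau$-tilting finite gentle algebras without loops or 2-cycles. Most of their proof is spent on the positive direction. They develop a theory of mutation for semibrick pairs, model the bricks of a Nakayama-like algebra by arcs in a punctured disk, and list the morphisms and extensions between these bricks. A case analysis then follows each configuration of three arcs through a mutation. We are not aware of another proof.

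We replace these steps by two observations. First, a semibrick pair whose bricks are all modules over one hereditary quotient algebra is completable (Corollary \ref{cor:hereditary}). Second, if all degrees are at most 2, then a pairwise completable semibrick pair cannot use every arrow of a relation (Lemma \ref{lem:path}). Deleting the unused arrows therefore leaves a hereditary algebra. For the negative direction we keep the three bricks found in \cite[Sec.~4]{HI21a}, and we shorten the verification so that it treats all quivers at once.

Several ingredients have precedents. Barnard and Hanson \cite{BH} characterize completability in terms of wide subcategories, and this is the closest earlier result to our Theorem \ref{thmA}. Tilting inside a wide subcategory is the mechanism behind $\tau$-tilting reduction \cite{Jas,AP} and behind mutation at several bricks at once \cite{BDH,Asa26}. Hara and Wemyss \cite{HW} complete semibrick pairs over silting discrete algebras by making them simple in a heart, although that heart need not be 2-term. Finally, the splitting of cones is used in \cite[Prop.~2.15]{HI21a} when the algebra itself is hereditary. Our proofs do not rely on any of these results.

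\subsection*{Notation and Terminology}
Throughout, $K$ is any field and $\Lambda$ is a finite dimensional basic $K$-algebra which is \emph{$\tau$-tilting finite}. By \cite{DIJ}, this means that $\Lambda$ has finitely many bricks up to isomorphism. We regard the category $\mods\Lambda$ of finite dimensional right modules as the degree zero part of $\Db(\mods\Lambda)$, and we write $D=\Hom_K(-,K)$. For a set $\cX$ of objects, $\Filt\cX$ is its closure under extensions and $\thick\cX$ is its closure under shifts, cones, and direct summands.

In a presentation $\Lambda=KQ/I$, the ideal $I$ is admissible and paths compose from left to right. The \emph{degree} of a vertex is its in-degree plus its out-degree. We write $L_v$ for the simple module at a vertex $v$. The algebra is \emph{monomial} if $I$ is generated by paths. In that case each path $q\notin I$ gives a uniserial module $M(q)$, whose basis is the set of initial subpaths of $q$. We call a subquiver $Q'\subset Q$ \emph{relation-free} if none of its paths lies in $I$. If $\Lambda$ is monomial and $Q'$ is relation-free, then the quotient of $\Lambda$ by the vertices and arrows outside $Q'$ is the hereditary algebra $KQ'$.

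\subsection*{Organization and Main Results}
Section \ref{sec:background} fixes definitions and states the general facts about hearts that we quote. In Section \ref{sec:completability}, we prove a criterion for completability which holds over every $\tau$-tilting finite algebra.

\begin{introthm}[Theorem \ref{thm:criterion}, Corollary \ref{cor:hereditary}]\label{thmA}
A semibrick pair is completable if it generates the same thick subcategory as some semibrick in $\mods\Lambda$. This is the case whenever its bricks are modules over a common hereditary quotient of $\Lambda$.
\end{introthm}

In Section \ref{sec:nakayama}, we find such a quotient when all degrees are at most 2. This recovers the pairwise property for Nakayama-like algebras \cite[Thm.~B]{HI21a}.

\begin{introthm}[Theorem \ref{thm:degreetwo}]\label{thmB}
A $\tau$-tilting finite monomial algebra whose vertices all have degree at most 2 has the pairwise 2-simple minded compatibility property.
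\end{introthm}

In Section \ref{sec:gentle}, we finish the proof of the classification \cite[Thm.~C]{HI21a}.

\begin{introthm}[Hanson--Igusa; Theorem \ref{thm:gentle}]\label{thmC}
Suppose that $\Lambda=KQ/I$ is gentle and $\tau$-tilting finite, and that $Q$ has neither loops nor 2-cycles. The pairwise 2-simple minded compatibility property holds for $\Lambda$ exactly when no vertex of $Q$ has degree greater than 2.
\end{introthm}

Section \ref{sec:application} is not needed for these results. It shows that the word ``monomial'' cannot be removed from Theorem \ref{thmB}, which answers \cite[Question~2]{HI21a}.

\section{Background}\label{sec:background}

\subsection{Semibrick Pairs}
A \emph{brick} is an object whose endomorphism ring is a division ring. A \emph{semibrick} is a set of bricks with no nonzero morphisms between distinct members. The following definitions agree with those of \cite{HI21a}; the term ``pairwise completable'' is from \cite{BH}.

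\begin{define}
Let $\cS_p$ and $\cS_n$ be semibricks in $\mods\Lambda$, and put $\cX=\cS_p\sqcup\cS_n[1]$.
\begin{enumerate}
\item $\cX$ is a \emph{semibrick pair} if $\Hom(\cS_p,\cS_n)=0=\Ext^1(\cS_p,\cS_n)$. It is a \emph{2-simple minded collection} if, in addition, $\thick\cX=\Db(\mods\Lambda)$.
\item A semibrick pair $\cX$ is \emph{completable} if some 2-simple minded collection contains it. It is \emph{pairwise completable} if $S\sqcup T[1]$ is completable for all $S\in\cS_p$ and $T\in\cS_n$.
\item $\Lambda$ has the \emph{pairwise 2-simple minded compatibility property} if all of its pairwise completable semibrick pairs are completable.
\end{enumerate}
\end{define}

The duality $Z\mapsto (DZ)[1]$ takes $\cS_p\sqcup\cS_n[1]$ to $D\cS_n\sqcup (D\cS_p)[1]$ and preserves the notions in (a) and (b). Hence $\Lambda$ has the property in (c) if and only if $\Lambda^{\mathrm{op}}$ does.

\subsection{Hearts and Torsion Pairs}
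By a \emph{heart} we mean the heart $\cH$ of a bounded $t$-structure on $\Db(\mods\Lambda)$. Its cohomology functors are written $H^i_\cH$, and we omit the subscript when $\cH=\mods\Lambda$. A heart is closed under extensions, and its short exact sequences are the triangles with all three terms in it. Thus $\Filt\cS$ is the same in every heart containing $\cS$. A heart is \emph{2-term} if $H^i$ vanishes on it for all $i\neq -1,0$.

A subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels, and extensions. It is \emph{Serre} if it is closed under subobjects, quotients, and extensions. We quote the following standard results. References to \cite{Asa20} use the numbering of the arXiv version.

\begin{thm}\label{thm:known}\
\begin{enumerate}
\item \cite[1.2]{Rin} If $\cS$ is a semibrick in an abelian category, then $\Filt\cS$ is wide, and its simple objects are the members of $\cS$.
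\item \cite[Prop.~I.2.1]{HRS}, \cite[Lem.~1.1.2]{Pol} Let $(\cT,\cF)$ be a torsion pair in a heart $\cA$. The objects $Z$ with $H^{-1}_\cA Z\in\cF$, $H^0_\cA Z\in\cT$, and $H^i_\cA Z=0$ for all other $i$ form a heart, called the \emph{tilt} of $\cA$ at $(\cT,\cF)$. The 2-term hearts are the tilts of $\mods\Lambda$.
\item \cite[Cor.~4.3]{BY}, \cite[Thm.~3.8]{DIJ} Since $\Lambda$ is $\tau$-tilting finite, every 2-term heart is a length category, and the 2-simple minded collections are the sets of simple objects of the 2-term hearts.
\item \cite[Thm.~2.3]{Asa20} Since $\Lambda$ is $\tau$-tilting finite, every semibrick in $\mods\Lambda$ is contained in a 2-simple minded collection.
\end{enumerate}
\end{thm}

By (c), a semibrick pair is completable if and only if there is a 2-term heart in which all of its members are simple. This gives the following well-known necessary conditions; compare \cite[Lem.~1.7]{Asa20}.

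\begin{lem}\label{lem:necessary}
Let $\cS_p\sqcup\cS_n[1]$ be completable. Then there is a torsion pair $(\cT,\cF)$ in $\mods\Lambda$ such that the following hold for all $S\in\cS_p$ and $T\in\cS_n$.
\begin{enumerate}
\item Every nonzero map $N\to S$ with $N\in\cT$ is surjective and has its kernel in $\cT$. In particular, every proper submodule of $S$ lies in $\cF$.
\item Every nonzero map $T\to N$ with $N\in\cF$ is injective and has its cokernel in $\cF$. In particular, every proper quotient of $T$ lies in $\cT$.
\item Every nonzero map $T\to S$ is injective or surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $(\cT,\cF)$ so that the members of $\cS_p\sqcup\cS_n[1]$ are simple in the corresponding tilt $\cH$. A nonzero map $f:N\to S$ with $N\in\cT$ is then an epimorphism in $\cH$, so $Z=\cone(f)[-1]$ lies in $\cH$. Hence $\coker f=H^1Z=0$ and $\ker f=H^0Z\in\cT$. This proves (a), and (b) is dual. If a map $T\to S$ is neither injective nor surjective, then its image lies in $\cT\cap\cF=0$, which proves (c).
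\end{proof}

\subsection{Gentle Algebras}
The algebra $KQ/I$ is \emph{gentle} if it satisfies the following conditions.
\begin{enumerate}
\item $I$ is generated by paths of length two, and all in-degrees and out-degrees are at most 2.
\item If distinct arrows $\alpha,\gamma$ end at the source of an arrow $\beta$, then exactly one of $\alpha\beta$ and $\gamma\beta$ lies in $I$.
\item If distinct arrows $\alpha,\gamma$ start at the target of an arrow $\beta$, then exactly one of $\beta\alpha$ and $\beta\gamma$ lies in $I$.
\end{enumerate}
In particular, a gentle algebra is monomial, and its opposite algebra is gentle.

\section{Completability of Semibrick Pairs}\label{sec:completability}

In this section we prove Theorem \ref{thmA}. We first identify the objects of a heart which a semibrick generates.

\begin{lem}\label{lem:thick}
If $\cS$ is a semibrick in a heart $\cH$, then $\cH\cap\thick\cS=\Filt\cS$.
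\end{lem}

\begin{proof}
Consider the objects $Z$ such that $H^i_\cH Z\in\Filt\cS$ for all $i$. Since $\Filt\cS$ is wide, the long exact cohomology sequence shows that they form a thick subcategory. It contains $\cS$, so $\cH\cap\thick\cS\subset\Filt\cS$. The other inclusion is clear.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\cX=\cS_p\sqcup\cS_n[1]$ be a semibrick pair. If $\thick\cX=\thick\cS$ for some semibrick $\cS\subset\mods\Lambda$, then $\cX$ is completable.
\end{thm}

\begin{proof}
Put $\cW=\Filt\cS\subset\mods\Lambda$. Lemma \ref{lem:thick} shows that $\cW$ contains $\cS_p$ and $\cS_n$. By Theorem \ref{thm:known}(c,d), there is a 2-term heart $\cA$ in which the members of $\cS$ are simple. Thus $\cW$ is a Serre subcategory of $\cA$.

Let $\cF$ be the closure of $\cS_n$ under subobjects and extensions in $\cA$, so that $\cF\subset\cW$. As $\cA$ is a length category, $\cF$ is the torsion-free class of a torsion pair in $\cA$, with torsion class
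\[
\cT=\{Z\in\cA\mid \Hom(Z,\cS_n)=0\}\supset\cS_p.
\]
Let $\cH$ be the tilt of $\cA$ at $(\cT,\cF)$. It is 2-term, because $\cT\subset\cA$ and $\cF[1]\subset(\mods\Lambda)[1]$. It contains $\cX$, and $\cX$ is a semibrick in $\cH$ because $\Ext^1(\cS_p,\cS_n)=0$. It remains to show that each $X\in\cX$ is simple in $\cH$.

Let $X\to Y$ be a nonzero epimorphism in $\cH$. The functor $H^1_\cA$ vanishes on its kernel, so $H^0_\cA Y$ is a quotient of $H^0_\cA X$ in $\cA$. Now $H^0_\cA X$ is zero or a member of $\cS_p$, and $\cW$ is Serre, so $H^0_\cA Y\in\cW$. We also have $H^{-1}_\cA Y\in\cF\subset\cW$. By Lemma \ref{lem:thick},
\[
Y\in\cH\cap\thick\cS=\cH\cap\thick\cX=\Filt\cX.
\]
Since $X$ is simple in the wide subcategory $\Filt\cX$ of $\cH$, the map $X\to Y$ is an isomorphism.
\end{proof}

\begin{cor}\label{cor:hereditary}
Let $\cX=\cS_p\sqcup\cS_n[1]$ be a semibrick pair for $\Lambda$. Suppose that $\Lambda$ has a hereditary quotient algebra $\Gamma$ with $\cS_p\cup\cS_n\subset\mods\Gamma$. Then $\cX$ is completable over $\Lambda$.
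\end{cor}

\begin{proof}
Put $\cE=\mods\Gamma\cap\thick\cX$, where the thick closure is taken in $\Db(\mods\Lambda)$. Let $f$ be a morphism in $\cE$. Since $\Gamma$ is hereditary, we have
\[
\cone(f)\cong(\ker f)[1]\oplus\coker f
\]
in $\Db(\mods\Gamma)$, and hence in $\Db(\mods\Lambda)$ by restriction of scalars. So the additive subcategory $\cE\subset\mods\Lambda$ is closed under kernels and cokernels, and it is therefore an abelian length category. Its simple objects form a semibrick $\cS$ by Schur's lemma. We have $\cS\subset\thick\cX$ and $\cS_p\cup\cS_n\subset\cE\subset\Filt\cS$. Hence $\thick\cX=\thick\cS$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{rem}
The mutations of \cite[Sec.~2]{HI21a} do not change $\thick\cX$. Thus Theorem \ref{thm:criterion} also gives the implication ``mutation compatible implies completable'' of \cite[Thm.~A]{HI21a}. The opposite implication in that theorem shows that the hypothesis of Theorem \ref{thm:criterion} is necessary. We use neither fact.
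\end{rem}

\section{Hereditary Quotients of Nakayama-like Algebras}\label{sec:nakayama}

In this section, $\Lambda=KQ/I$ is a $\tau$-tilting finite monomial algebra, and every vertex of $Q$ has degree at most 2. This includes the \emph{Nakayama-like} algebras of \cite[Def.~3.1]{HI21a}, which are the representation finite monomial algebras whose quiver is an arbitrarily oriented line or cycle. We prove Theorem \ref{thmB} in the following form.

\begin{thm}\label{thm:degreetwo}
For a semibrick pair $\cX=\cS_p\sqcup\cS_n[1]$, the following are equivalent.
\begin{enumerate}
\item $\cX$ is completable.
\item $\cX$ is pairwise completable.
\item Every nonzero map $T\to S$ with $T\in\cS_n$ and $S\in\cS_p$ is injective or surjective.
\end{enumerate}
\end{thm}

The bound on degrees enters only through the next lemma.

\begin{lem}\label{lem:path}
Let $\cB$ be a set of modules such that every nonzero map between two members of $\cB$, equal or not, is injective or surjective. Let $Q'$ consist of all vertices of $Q$ and of the arrows which act nontrivially on some member of $\cB$. Then $Q'$ is relation-free.
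\end{lem}

\begin{proof}
Suppose not. Then some path of positive length in $Q'$ annihilates every member of $\cB$. Let $p$ be a shortest such path. It is not an arrow, by the definition of $Q'$. So $p=\alpha q\beta$ for arrows $\alpha,\beta$ and a possibly trivial path $q$. By minimality, there are $X,Y\in\cB$ with $X\alpha q\neq0$ and $Yq\beta\neq0$.

The path $p$ both enters and leaves each vertex of $q$, so each of these vertices has in-degree and out-degree exactly 1. Hence a path with the same source as $q$ either is an initial subpath of $q$ or begins with $q\beta$. Choose $x\in X\alpha$ with $xq\neq 0$. Since $xq\beta\in Xp=0$, every path longer than $q$ annihilates $x$, and $x\Lambda$ is spanned by the vectors $xr$ with $r$ an initial subpath of $q$. These vectors are linearly independent. Indeed, if $r$ were the shortest path occurring in a linear relation and $q=rs$, then multiplying the relation by $s$ would give $xq=0$. Therefore
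\[
M(q)\cong x\Lambda\subset\rad X\subsetneq X.
\]
The same argument, applied to $DY$ and the reverse of $p$, shows that $DM(q)$ is a proper submodule of $DY$. Thus $M(q)$ is a proper quotient of $Y$. The composite $Y\twoheadrightarrow M(q)\hookrightarrow X$ is then nonzero and neither injective nor surjective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degreetwo}]
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:necessary}(c). Assume (c), and put $\cB=\cS_p\cup\cS_n$. A nonzero map within $\cS_p$ or within $\cS_n$ is an isomorphism, and $\Hom(\cS_p,\cS_n)=0$. So Lemma \ref{lem:path} applies to $\cB$, and the members of $\cB$ are modules over the hereditary quotient $KQ'$. Corollary \ref{cor:hereditary} now gives (a).
\end{proof}

\section{The Degree Condition for Gentle Algebras}\label{sec:gentle}

We can now prove Theorem \ref{thmC}. The semibrick pair in the proof is the one constructed in \cite[Sec.~4]{HI21a}.

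\begin{thm}\label{thm:gentle}
Suppose that $\Lambda=KQ/I$ is gentle and $\tau$-tilting finite, and that $Q$ has neither loops nor 2-cycles. The pairwise 2-simple minded compatibility property holds for $\Lambda$ exactly when no vertex of $Q$ has degree greater than 2.
\end{thm}

\begin{proof}
If all degrees are at most 2, the property holds by Theorem \ref{thm:degreetwo}. Suppose that some vertex has degree at least 3. After passing to $\Lambda^{\mathrm{op}}$ if necessary, we may assume that it has two incoming arrows and an outgoing arrow. Since $\Lambda$ is gentle, we can label them as follows:
\[
\begin{tikzcd}[row sep=tiny]
1\arrow[dr,"\alpha"] & & \\
& 2\arrow[r,"\beta"] & 3\\
4\arrow[ur,"\gamma"'] & &
\end{tikzcd}
\qquad\qquad \alpha\beta\notin I,\qquad \gamma\beta\in I.
\]
A hereditary algebra of type $\widetilde{A}$ has infinitely many bricks, so it is not a quotient of $\Lambda$. That is,
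\begin{equation}\label{eq:nocycle}
\text{no relation-free subquiver of $Q$ has a cycle as its underlying graph.}\tag{$*$}
\end{equation}
In particular, $Q$ has no parallel arrows. As it also has no loops or 2-cycles, the vertices $1,2,3,4$ are distinct.

Put $V=\{1,2,4\}$. Let $\cP$ be the set of paths not in $I$ which end at $3$ and whose arrows all start in $V$. This set is closed under taking terminal subpaths.

\smallskip
\emph{Claim 1: $\cP$ consists of $e_3$, $\beta$, $\alpha\beta$, and the arrow $\delta:4\to3$ if there is one.} By \eqref{eq:nocycle} there is no arrow $1\to3$, so $\beta$ and $\delta$ are the only possible arrows in $\cP$. The only arrows into $2$ are $\alpha$ and $\gamma$, and $\gamma\beta\in I$. It remains to exclude $\varepsilon\alpha\beta$ and $\varepsilon\delta$, where $\varepsilon$ is an arrow starting in $V$. There are no loops or 2-cycles, so $\varepsilon$ goes from $4$ to $1$ in the first case and from $1$ to $4$ in the second. If $\varepsilon\alpha\notin I$, then $\varepsilon\alpha$ and $\gamma$ violate \eqref{eq:nocycle}. If $\varepsilon\delta\notin I$, then $\varepsilon\delta$ and $\alpha\beta$ violate \eqref{eq:nocycle}. This proves the claim.

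\smallskip
The injective module $E=D(\Lambda e_3)$ has a basis $\{p^*\}$ dual to the paths $p\notin I$ ending at $3$. The vector $p^*$ lies at the source of $p$. An arrow $\varepsilon$ sends $(\varepsilon p)^*$ to $p^*$ and annihilates the basis vectors not of this form. Let $T\subset E$ be the submodule spanned by the $p^*$ with $p\in\cP$. By Claim 1, it is the representation
\[
1\xrightarrow{\alpha}2\xrightarrow{\beta}3\qquad\text{or}\qquad 1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xleftarrow{\delta}4,
\]
with $K$ at each vertex shown, the identity on each arrow shown, and zero elsewhere. In particular, $T$ is a brick. We put
\[
\cX=L_1\sqcup M(\gamma)\sqcup T[1].
\]

\emph{Claim 2: $\cX$ is a semibrick pair.} The socle of $E$ is $L_3$. The socle of $E/T$ is spanned by the classes of the basis vectors $(\varepsilon p)^*$ with $p\in\cP$ and $\varepsilon p\notin\cP$. By the definition of $\cP$, each such arrow $\varepsilon$ starts outside $V$. So every module $N$ supported on $V$ satisfies $\Hom(N,E)=0=\Hom(N,E/T)$. As $E$ is injective, it follows that $\Hom(N,T)=0=\Ext^1(N,T)$. The claim follows, because $L_1$ and $M(\gamma)$ are bricks with disjoint supports contained in $V$.

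\smallskip
\emph{Claim 3: $\cX$ is pairwise completable.} The arrows acting nontrivially on $T$ form a relation-free subquiver containing the vertex $1$. So $L_1\sqcup T[1]$ is completable by Corollary \ref{cor:hereditary}. Since $T\gamma=0$, any map $T\to M(\gamma)$ has its image in the socle $L_2$ of $M(\gamma)$. But $L_2$ is not a quotient of $T$, so the map is zero. Hence $\{M(\gamma),T\}$ is a semibrick, and $M(\gamma)\sqcup T[1]$ is completable by Theorem \ref{thm:criterion}.

\smallskip
\emph{Claim 4: $\cX$ is not completable.} Otherwise, take $(\cT,\cF)$ as in Lemma \ref{lem:necessary}. The module $M(\alpha)$ is a proper quotient of $T$, so it lies in $\cT$. Hence the kernel $L_2$ of $M(\alpha)\twoheadrightarrow L_1$ lies in $\cT$. But $L_2$ is a proper submodule of $M(\gamma)$, so it also lies in $\cF$. This contradiction finishes the proof.
\end{proof}

\section{Application: Cycles with a Commutativity Relation}\label{sec:application}

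For $i,j\geq2$, let $Q_{i,j}$ be the union of two paths from a vertex $s$ to a vertex $t$, of lengths $i$ and $j$, which meet only at their ends. Let $\Lambda_{i,j}$ be the quotient of $KQ_{i,j}$ by the difference of the two paths. Hanson and Igusa ask whether Theorem \ref{thmB} extends to these algebras \cite[Question~2]{HI21a}. The tools above show that it does not.

\begin{prop}
The algebra $\Lambda_{i,j}$ is $\tau$-tilting finite and does not have the pairwise 2-simple minded compatibility property.
\end{prop}

\begin{proof}
The projective module $P$ at $s$ is injective, and either of the two paths spans its socle $L_t$. A module on which these paths act nontrivially therefore has $P$ as a direct summand. All other modules are modules over a string algebra without bands, which is representation finite by \cite{BR}. So $\Lambda_{i,j}$ is $\tau$-tilting finite.

Let $A$ and $B$ be the projective modules at the two neighbors of $s$. They are submodules of $P$ with $A+B=\rad P$ and $A\cap B=L_t$. Neither is supported at $s$ or at the top of the other, so $\cX=P\sqcup A[1]\sqcup B[1]$ is a semibrick pair. The modules $A$ and $P/A$ are bricks with disjoint supports, and they generate the same thick subcategory as $P\sqcup A[1]$. By Theorem \ref{thm:criterion} and symmetry, $\cX$ is pairwise completable.

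Suppose that $\cX$ is completable, and take $(\cT,\cF)$ as in Lemma \ref{lem:necessary}. Then $\rad P\in\cF$, and so $(\rad P)/A\in\cF$. But $(\rad P)/A\cong B/L_t$ is a nonzero proper quotient of $B$, so it also lies in $\cT$. This is a contradiction.
\end{proof}

\section*{Future Work}

Theorems \ref{thmA} and \ref{thmB} allow loops and 2-cycles; we exclude them only to build the semibrick pair of Section \ref{sec:gentle}. We have not treated the classification for arbitrary $\tau$-tilting finite gentle algebras, which is posed in \cite[Question~3]{HI21a}. A natural first step would be to determine the algebras for which every pairwise completable semibrick pair is defined over a hereditary quotient.

\end{document}
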